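\documentclass[12pt]{amsart}
\usepackage[centering, hmargin=1in, vmargin=1in]{geometry}
\usepackage{amsmath, amssymb, mathrsfs, bm}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{conventions}{Conventions}
\newtheorem{example}[lemma]{Example}
\begin{document}

\title{Syzygies, Koszul cycles and optimal multiples on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $L$ be an ample line bundle on a toric variety of dimension
  $n \geq 3$, in any characteristic.  We prove that $L^{d}$ satisfies
  property $(N_{p})$ when $d \geq \max\{p, n-1+\lfloor p/2 \rfloor\}$,
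  and that this bound is exact for $p \leq 2n-2$.  We also show that
  the section ring of $L^{n-1}$ is Koszul.  Both statements come from
  criteria valid on every projective variety, in which the regularity
  of the section ring and the degrees of its generators play separate
  roles.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The syzygies of a projective variety simplify when the embedding line
bundle is replaced by a power, and one would like to know exactly how
large a power is needed.  For a globally generated line bundle $L$ on a
projective variety $X$, regard the section ring $R(L) :=
\bigoplus_{j \geq 0} H^{0}(X,L^{j})$ as a module over $T :=
\Sym^{\bullet} H^{0}(X,L)$ and set
\[
K_{p,q}(X,L) := \Tor_{p}^{T}\bigl(R(L), \Bbbk\bigr)_{p+q} \, .
\]
The line bundle $L$ has the Green--Lazarsfeld property \emph{$(N_{p})$}
if $K_{i,q}(X,L) = 0$ for all $i \leq p$ and $q \geq 2$.  Property
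$(N_{0})$ says that $R(L)$ is generated in degree one, $(N_{1})$ adds
that the relations are quadratic, and each later property asks for one
more linear step in the resolution.

For toric varieties, the problem was taken up by Hering, Schenck and
Smith~\cite{HSS}.  Write $d(n,p)$ for the least positive integer such
that $L^{d}$ satisfies $(N_{p})$ for every $d \geq d(n,p)$ and every
ample line bundle $L$ on an $n$-dimensional toric variety.  In
characteristic zero, \cite{HSS} proves that $d(n,p) \leq n-1+p$, and
\cite{Ogata} lowers this to $n-2+p$ when $n \geq 3$ and $p \geq 1$.
The aim of this paper is to compute $d(n,p)$.  For each $p$, we do so
in all but finitely many dimensions.

The upper bound comes from a statement about arbitrary varieties.  Let
$B$ be an ample and globally generated line bundle on $X$, and choose
integers $r \geq 0$ and $g \geq 1$ such that
\begin{equation} \tag{$\ast$}
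  \begin{aligned}
    &H^{i}(X,B^{r-i}) = 0 && \text{for all $i > 0$,} \\
    &H^{0}(X,B) \otimes H^{0}(X,B^{j}) \to H^{0}(X,B^{j+1})
    \text{ is surjective} && \text{for all $j \geq g$.}
  \end{aligned}
\end{equation}
Mumford's theorem on regularity always allows $g = \max\{r,1\}$, but
$g$ can be much smaller.

\begin{theorem}
  \label{thm:main}
  If $(\ast)$ holds, $p \geq 0$, and
  \[
  d \geq \max \Bigl\{ p, \; g + \Bigl\lfloor \frac{p}{2} \Bigr\rfloor,
  \; \frac{r+p}{2} \Bigr\} \, ,
  \]
  then $B^{d}$ satisfies $(N_{p})$.
\end{theorem}

None of the three terms can be omitted; see
Proposition~\ref{pro:simplex} and Examples~\ref{exa:plane}
and~\ref{exa:three}.  The general criterion of
\cite{GallegoPurnaprajna}, on which \cite{HSS} is modelled, requires
$d \geq \max\{r+p-1,r,p\}$ and characteristic zero.  The case $g = 1$
is essentially contained in \S5 of \cite{BCR}; see also \cite{Park} for
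powers of very ample line bundles.  On projective space we recover the
theorem of \cite{GreenII} that $\mathscr{O}(p)$ satisfies $(N_{p})$.
In fact Theorem~\ref{thm:main} shows that $B^{p}$ satisfies $(N_{p})$
on every variety, in every characteristic, once $p \geq
\max\{r,2g-1\}$.

On a toric variety one may take $r = n$ and $g = n-1$.  Together with
an explicit nonvanishing result, this gives our principal application.

\begin{corollary}
  \label{cor:toric}
  Let $L$ be an ample line bundle on a toric variety of dimension
  $n \geq 3$.  If $d \geq \max\{p, n-1+\lfloor p/2 \rfloor\}$, then
  $L^{d}$ satisfies $(N_{p})$.  Moreover, in every characteristic,
  \[
  d(n,p) = n - 1 + \Bigl\lfloor \frac{p}{2} \Bigr\rfloor
  \qquad \text{for $0 \leq p \leq 2n-2$.}
  \]
\end{corollary}

The upper bound was known for $p = 0$ by \cite{EwaldWessels}, and for
$p = 1, 2$ in characteristic zero by \cite{Ogata}.  It is smaller than
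Ogata's for every $p \geq 3$.  The extremal polytope is the simplex
that \cite{HSS} uses for $p = 0$.  To find its nonlinear syzygies, we
adapt the monomial method of \cite{EEL}.  For the related question of
separating jets on toric varieties, see \cite{GonzalezZhu}.

The dimension can be replaced by a finer invariant.  The \emph{degree}
of an $n$-dimensional lattice polytope $P$ is the degree of the
polynomial $(1-t)^{n+1} \sum_{j \geq 0} |jP \cap \mathbb{Z}^{n}| \,
t^{j}$.  It is at most $n$.

\begin{corollary}
  \label{cor:degree}
  Let $L$ be the ample line bundle associated to a lattice polytope of
  degree $s \geq 1$.  If $d \geq \max\{p, s + \lfloor p/2 \rfloor\}$,
  then $L^{d}$ satisfies $(N_{p})$.  This bound is the best possible
  whenever $s \geq 2$ and $p \leq 2s$.
\end{corollary}

The corresponding bound in Corollary~1.3 of \cite{HSS} is $s+p-1$, for
$p \geq 1$.

In the range where Theorem~\ref{thm:main} gives quadratic equations,
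the section ring is in fact Koszul; that is, its residue field has a
linear free resolution.

\begin{theorem}
  \label{thm:koszul}
  If $(\ast)$ holds and $d \geq \max\{g, (r+1)/2\}$, then $R(B^{d})$ is
  Koszul.
\end{theorem}

\begin{corollary}
  \label{cor:koszul}
  If $P$ is a lattice polytope of dimension $n \geq 3$ and $d \geq
  n-1$, then the toric ring of $dP$ is Koszul.
\end{corollary}

For $g = 1$, Theorem~\ref{thm:koszul} follows from \cite{ERT}, and for
$d \geq r$ it follows from \cite{Hering}.  For $d \geq n$,
Corollary~\ref{cor:koszul} is a theorem of \cite{BGT}.

Two questions are left open.  We do not determine $d(n,p)$ when $p >
2n-2$; there we prove only that $n-1+\lfloor p/2 \rfloor \leq d(n,p)
\leq p$.  Nor do we settle the conjectures of Oda and B{\o}gvad, which
predict that $L$ itself satisfies $(N_{0})$ and $(N_{1})$ when the
toric variety is smooth; see \cite{CurtisLiu, HaaseHuang} for their
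status.  Our extremal examples are singular.

\begin{conventions}
  The field $\Bbbk$ is algebraically closed and has arbitrary
  characteristic.  Varieties are integral, projective and of positive
  dimension, and toric varieties are normal.
\end{conventions}

\section{Regularity of Koszul Cycles}
\label{sec:cycles}

This section concerns only a standard graded polynomial ring $S$ over
$\Bbbk$.  All modules are graded and finitely generated, and $\reg$
denotes Castelnuovo--Mumford regularity.  We use two basic facts: a
module $N$ is generated in degrees at most $\reg N$, and an exact
sequence $0 \to N' \to N \to N'' \to 0$ gives $\reg N' \leq \max\{\reg
N, \reg N'' + 1\}$.

Let $A$ be a graded commutative $\Bbbk$-algebra, let $W \to A_{c}$ be a
linear map from a finite-dimensional vector space, and let $N$ be an
$A$-module.  The Koszul complex has terms $K_{t}(W;N) := \ext^{t} W
\otimes N$.  We denote its cycles, boundaries and homology by
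$Z_{t}(W;N)$, $B_{t}(W;N)$ and $H_{t}(W;N)$.  \emph{These modules are
  graded by the degree in $N$ alone}, so the differential raises
degrees by $c$.  The image of $W$ annihilates the homology.

The first lemma is due to Bruns, Conca and R\"{o}mer~\cite{BCR, BCR2}.
We include the short proof.

\begin{lemma}
  \label{lem:cycles}
  Let $N$ be an $S$-module with $\reg N \leq \rho$, and let $c, t \geq
  0$.  Then we have $\reg Z_{t}(S_{c};N) \leq \rho + t$, and
  $H_{t}(S_{c};N)_{e} = 0$ for all $e \geq \rho + t + c$.
\end{lemma}

\begin{proof}
  Since $Z_{0} = N$, we may assume by induction that $\reg Z_{t} \leq
  \rho + t$.  The module $H_{t}$ is then generated in degrees at most
  $\rho + t$ and annihilated by $S_{c}$, so it vanishes in degrees at
  least $\rho + t + c$.  In particular $\reg H_{t} \leq \rho+t+c-1$,
  and hence $\reg B_{t} \leq \rho + t + c$.  The sequence $0 \to
  Z_{t+1} \to K_{t+1} \to B_{t}(c) \to 0$ now gives $\reg Z_{t+1} \leq
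  \rho + t + 1$.
\end{proof}

We need a version for several copies of $S_{c}$ at once.  Fix $c \geq
0$ and a finite-dimensional vector space $U$.  For $k \geq 0$ and an
$S$-module $N$, let $C_{k}(N)$ be the cochain complex of graded modules
with terms
\[
C_{k}^{m}(N) := \ext^{k-m}(S_{c} \otimes U) \otimes \Sym^{m} U \otimes
N(mc) \qquad \text{for $0 \leq m \leq k$,}
\]
and zero otherwise.  For $w_{j} = f_{j} \otimes u_{j} \in S_{c} \otimes
U$, the differential is
\[
w_{1} \wedge \dotsb \wedge w_{k-m} \otimes v \otimes z \longmapsto
\sum_{j} (-1)^{j-1} \, w_{1} \wedge \dotsb \wedge \widehat{w_{j}}
\wedge \dotsb \wedge w_{k-m} \otimes u_{j} v \otimes f_{j} z \, .
\]
The functor $N \mapsto C_{k}(N)$ is exact.

\begin{lemma}
  \label{lem:copies}
  If $\reg N \leq \rho$, $m \geq 1$ and $b + (m-1)c \geq \rho + k - m$,
  then $H^{m}\bigl(C_{k}(N)\bigr)_{b} = 0$.
\end{lemma}

\begin{proof}
  For $t \geq 0$, let $T_{t}$ be the truncated Koszul complex
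  \[
  \ext^{t} S_{c} \otimes S \longrightarrow \ext^{t-1} S_{c} \otimes
  S(c) \longrightarrow \dotsb \longrightarrow S(tc) \, ,
  \]
  placed in cohomological positions $0, \dotsc, t$.  Choosing a basis
  of $U$, of size $\ell$ say, decomposes $C_{k}(N)$ as the direct sum
  of the complexes
  \[
  T_{t_{1}} \otimes_{S} \dotsb \otimes_{S} T_{t_{\ell}} \otimes_{S} N
  \qquad \text{with $t_{1} + \dotsb + t_{\ell} = k$.}
  \]
  We prove the vanishing for each of these by induction on $\ell$, the
  case $\ell = 0$ being trivial.

  Set $t := t_{\ell}$ and $T' := T_{t_{1}} \otimes_{S} \dotsb
  \otimes_{S} T_{t_{\ell-1}}$.  This is a complex of free modules in
  positions $0, \dotsc, k-t$.  By the spectral sequence of a double
  complex, it is enough to show that
  \[
  H^{m-j}\bigl( T' \otimes_{S} H^{j}(T_{t} \otimes_{S} N) \bigr)_{b} =
  0 \qquad \text{whenever $0 \leq j \leq t$ and $0 \leq m-j \leq k-t$.}
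  \]
  For $j = 0$, the inner module is $Z_{t}(S_{c};N)$, whose regularity
  is at most $\rho + t$.  As $(\rho + t) + (k-t) - m = \rho + k - m$,
  the induction hypothesis applies.  For $j \geq 1$, the inner module
  is $H_{t-j}(S_{c};N)(jc)$, so the group in question is a subquotient
  of a sum of copies of $H_{t-j}(S_{c};N)_{b+mc}$.  Since $t - j \leq k
  - m$, we have $b + mc \geq \rho + (t-j) + c$, and this vanishes by
  Lemma~\ref{lem:cycles}.
\end{proof}

The next statement is the source of the coefficient $\frac{1}{2}$ in
the term $g + \lfloor p/2 \rfloor$.

\begin{proposition}
  \label{pro:key}
  Let $b \geq d \geq 1$ and $a, i \geq 0$, and set $H :=
  H_{i}(S_{d};S)$.  If
  \[
  a + i \leq b \qquad \text{and} \qquad a + i \leq b - d + 2c + 1 \, ,
  \]
  then the differential
  \[
  \delta \colon \ext^{a+1}(S_{c} \otimes U) \otimes H_{b}
  \longrightarrow \ext^{a}(S_{c} \otimes U) \otimes U \otimes H_{b+c}
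  \]
  of the complex $C_{a+1}(H)$ is surjective.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:cycles}, we have $H_{e} = 0$ for $e \geq i + d$.
  If $b + c \geq i + d$, the target of $\delta$ is zero.  So we may
  assume that $i \geq b - d + c + 1$, which forces $a \leq c$.

  Write $C := C_{a+1}$.  We have $C^{2}(H)_{b} = 0$.  Indeed, this
  holds by definition if $a = 0$, while for $a \geq 1$ we have $b + 2c
  \geq i + d$ and therefore $H_{b+2c} = 0$.  The cokernel of $\delta$
  is thus $H^{1}\bigl(C(H)\bigr)_{b}$.

  The Koszul complex $K_{\bullet}(S_{d};S)$ provides exact sequences
  \[
  0 \to B_{i} \to Z_{i} \to H \to 0 \qquad \text{and} \qquad
  0 \to Z_{i+1}(-d) \to K_{i+1}(-d) \to B_{i} \to 0 \, .
  \]
  Applying $C$ and taking cohomology reduces the claim to the vanishing
  of
  \[
  H^{1}\bigl(C(Z_{i})\bigr)_{b} \, , \qquad
  H^{2}\bigl(C(K_{i+1}(-d))\bigr)_{b} \, , \qquad
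  H^{3}\bigl(C(Z_{i+1}(-d))\bigr)_{b} \, .
  \]
  The modules $Z_{i}$, $K_{i+1}(-d)$ and $Z_{i+1}(-d)$ have regularity
  at most $i$, $d$ and $d+i+1$.  With $k = a+1$, the three conditions
  required by Lemma~\ref{lem:copies} are
  \[
  b \geq a + i \, , \qquad b + c \geq d + a - 1 \, , \qquad
  b + 2c \geq d + a + i - 1 \, .
  \]
  The first and third are our hypotheses.  The second holds because
  $b \geq d$ and $c \geq a$.
\end{proof}

\section{Proofs of the Theorems}
\label{sec:main}

Throughout this section, $R = \bigoplus_{j \geq 0} R_{j}$ is a graded
commutative $S$-algebra with $R_{0} = \Bbbk$.  We assume that, as an
$S$-module, it is finitely generated in degrees at most $g$, where $g
\geq 1$, and that $\reg R \leq r$.

Condition $(\ast)$ puts us in this situation, with $S = \Sym^{\bullet}
H^{0}(X,B)$ and $R = R(B)$.  To see this, let $\varphi$ be the finite
morphism to projective space defined by $B$.  Then $R$ is the module of
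all twisted global sections of the $r$-regular sheaf
$\varphi_{*}\mathscr{O}_{X}$, so $\reg R \leq r$.  The second half of
$(\ast)$ bounds the degrees of the generators.  Moreover,
\[
K_{p,q}(X,B^{d}) = H_{p}(R_{d};R)_{qd} \, .
\]

We compute this group in two stages, using first the forms in $S_{d}$
and then the other elements of $R_{d}$.  The first stage follows \S5 of
\cite{BCR}.  The homology it produces need not vanish in our range, and
Proposition~\ref{pro:key} shows that the second stage cancels it.  The
argument works in every row of the Betti table beyond the linear one.

\begin{theorem}
  \label{thm:rows}
  Let $d \geq g$, $p \geq 0$ and $q \geq 2$.  If $qd \geq p + \max\{d,
  2g-1, r\}$, then $H_{p}(R_{d};R)_{qd} = 0$.
\end{theorem}

\begin{proof}
  Set $c := d - g$, $b := (q-1)d$, $U := R_{g}$ and $W := S_{c} \otimes
  U$.  The truncation $R_{\geq g}$ is generated by $U$, so
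  multiplication maps $W$ onto $R_{d}$.  Splitting the surjection
  $S_{d} \oplus W \to R_{d}$ exhibits $K_{\bullet}(R_{d};R)$ as a
  direct summand of $K_{\bullet}(S_{d} \oplus W;R)$.  The latter is the
  total complex of a double complex.  Hence $H_{p}(S_{d} \oplus
  W;R)_{qd}$ has a filtration whose factors are subquotients of
  \[
  H_{a}\bigl( W; H_{i}(S_{d};R) \bigr)_{qd} \qquad \text{with
    $a + i = p$.}
  \]
  Fix such $a, i \geq 0$, and let $N$ be the $R$-module
  $H_{i}(S_{d};R)$.  It suffices to prove that the Koszul differential
  $\partial \colon \ext^{a+1} W \otimes N_{b} \to \ext^{a} W \otimes
  N_{qd}$ is surjective.

  Let $H := H_{i}(S_{d};S)$ and let $\iota \colon H \to N$ be induced
  by $S \to R$.  Noting that $b + c + g = qd$, we claim that
  \[
  \mu \colon U \otimes H_{b+c} \longrightarrow N_{qd} \, , \qquad
  u \otimes z \longmapsto u \, \iota(z) \, ,
  \]
  is surjective.  Define $Q$ by the exact sequence
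  \[
  0 \longrightarrow Q \longrightarrow U \otimes S(-g) \longrightarrow
  R_{\geq g} \longrightarrow 0 \, .
  \]
  With $\rho := \max\{r,g\}$, we have $\reg R_{\geq g} \leq \rho$ and
  so $\reg Q \leq \rho + 1$.  The computation of $N_{qd}$ involves $R$
  only in degrees at least $b \geq g$, so $N_{qd} = H_{i}(S_{d};R_{\geq
    g})_{qd}$.  By the long exact sequence of Koszul homology, the
  cokernel of $\mu$ embeds in $H_{i-1}(S_{d};Q)_{(q+1)d}$.  This group
  is zero when $i = 0$.  When $i \geq 1$, it is zero by
  Lemma~\ref{lem:cycles}, since
  \[
  (q+1)d \geq \rho + p + d \geq (\rho + 1) + (i-1) + d \, .
  \]
  This proves the claim.

  The definitions of the differentials show that the square
  \[
  \begin{array}{ccc}
    \ext^{a+1} W \otimes H_{b} & \xrightarrow{\quad \delta \quad} &
    \ext^{a} W \otimes U \otimes H_{b+c} \\[4pt]
    \Big\downarrow {\scriptstyle 1 \otimes \iota} & &
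    \Big\downarrow {\scriptstyle 1 \otimes \mu} \\[4pt]
    \ext^{a+1} W \otimes N_{b} & \xrightarrow{\quad \partial \quad} &
    \ext^{a} W \otimes N_{qd}
  \end{array}
  \]
  commutes.  By hypothesis, we have $a + i \leq qd - d = b$ and $a + i
  \leq qd - 2g + 1 = b - d + 2c + 1$.  Thus $\delta$ is surjective by
  Proposition~\ref{pro:key}.  As $\mu$ is surjective, so is $\partial$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The hypothesis gives $d \geq g$ and $2d \geq p + \max\{d, 2g-1, r\}$.
  Theorem~\ref{thm:rows} therefore yields $K_{i,q}(X,B^{d}) = 0$ for
  all $i \leq p$ and $q \geq 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
  For a module $N$, write $N^{(d)} := \bigoplus_{j} N_{jd}$ with
  $N_{jd}$ in degree $j$.  Set $A := S^{(d)}$ and $D := R^{(d)}$.  By
  \cite{ABH}, the ring $A$ is Koszul and, for $t \geq 0$, the
  $A$-module $S(-t)^{(d)}$ is generated in degree $\lceil t/d \rceil$
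  and has a linear resolution.

  Let $F_{\bullet}$ be the minimal free resolution of $R$ over $S$.
  The generators of $F_{0}$ have degree at most $g \leq d$.  For $l
  \geq 1$, those of $F_{l}$ have degree at most $r + l \leq 2d - 1 + l
  \leq (l+1)d$.  Hence $\Tor_{j-l}^{A}(F_{l}^{(d)}, \Bbbk)$ lies in
  degrees at most $j+1$ for all $l$.  Since $F_{\bullet}^{(d)}$
  resolves $D$, the finite length $D$-module $E_{j} :=
  \Tor_{j}^{A}(D,\Bbbk)$ lies in degrees at most $j+1$.

  The rest is a standard change of rings argument; compare Chapter~2,
  \S5 of \cite{PP}.  Suppose that $\Tor_{l}^{D}(\Bbbk,\Bbbk)$ is
  concentrated in degree $l$ for all $l < i$, and consider the spectral
  sequence
  \[
  \Tor_{l}^{D}(\Bbbk, E_{j}) \Longrightarrow
  \Tor_{l+j}^{A}(\Bbbk,\Bbbk) \, .
  \]
  The differentials leaving $\Tor_{i}^{D}(\Bbbk,E_{0})$ land in
  subquotients of $\Tor_{i-j-1}^{D}(\Bbbk,E_{j})$ for $j \geq 1$.
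  Filtering $E_{j}$ by degree shows that these lie in degrees at most
  $i$, and so does $\Tor_{i}^{A}(\Bbbk,\Bbbk)$.  Therefore
  $\Tor_{i}^{D}(\Bbbk,E_{0})$ lies in degrees at most $i$.  The kernel
  of $E_{0} \to \Bbbk$ is a sum of copies of $\Bbbk(-1)$, so the long
  exact sequence gives the same bound for $\Tor_{i}^{D}(\Bbbk,\Bbbk)$.
  By induction on $i$, the ring $D = R(B^{d})$ is Koszul.
\end{proof}

\section{Consequences for Toric Varieties}
\label{sec:toric}

Let $P \subset \mathbb{R}^{n}$ be an $n$-dimensional lattice polytope
of degree $s$, and let $(X,L)$ be the associated polarized toric
variety.  The line bundle $L$ is globally generated, and $R = R(L)$ has
a basis of monomials indexed by the lattice points in the cone over $P
\times \{1\}$.  We use two known facts, both independent of the
characteristic.  First, $R$ is Cohen--Macaulay by \cite{Hochster}.  It
is therefore free over a linear Noether normalization, with top
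generator in degree $s$, so $\reg R = s \leq n$.  Second, the map
$R_{1} \otimes R_{j} \to R_{j+1}$ is surjective for $j \geq n-1$; see
\cite{EwaldWessels, BGT}.  Consequently, $(\ast)$ holds for $B = L$
with $(r,g) = (n,n-1)$ when $n \geq 2$, and with $(r,g) = (s,s)$ when
$s \geq 1$.

The lower bounds all come from one simplex.

\begin{proposition}
  \label{pro:simplex}
  Let $n \geq 3$, and let $(X,L)$ correspond to
  \[
  P = \conv\{ \bm{0}, \bm{e}_{1}, \dotsc, \bm{e}_{n-1}, \bm{e}_{1} +
  \dotsb + \bm{e}_{n-1} + (n-1)\bm{e}_{n} \} \, .
  \]
  Then $P$ has degree $n-1$, and $L^{d}$ fails $(N_{p})$ whenever $1
  \leq d < n - 1 + \lfloor p/2 \rfloor$.
\end{proposition}

\begin{proof}
  Set $m := n-1$.  Let $\bm{v}_{0}, \dotsc, \bm{v}_{n} \in
  \mathbb{Z}^{n+1}$ be the vertices of $P \times \{1\}$ in the order
  listed, and let $x_{0}, \dotsc, x_{n} \in R_{1}$ be their monomials.
  The $\bm{v}_{i}$ span a sublattice of index $m$.  Its nonzero cosets
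  are represented by
  \[
  \Bigl( 1 - \frac{j}{m} \Bigr) (\bm{v}_{0} + \dotsb + \bm{v}_{n-1}) +
  \frac{j}{m} \, \bm{v}_{n} = (1, \dotsc, 1, j, n-j) \qquad \text{for
    $1 \leq j \leq m-1$.}
  \]
  Together with $1$, the corresponding monomials form a basis of $R$
  over $\Bbbk[x_{0}, \dotsc, x_{n}]$, so $P$ has degree $n-1$.  Let $h
  \in R_{n-1}$ be the basis element with $j = 1$.  For a monomial $y$,
  write $\lambda_{i}(y) \in \frac{1}{m} \mathbb{Z}_{\geq 0}$ for the
  coefficient of $\bm{v}_{i}$ in its exponent.  A monomial with
  $\lambda_{n} = 0$ is a product of $x_{0}, \dotsc, x_{n-1}$, and one
  with $\lambda_{n} = 1/m$ is $h$ times such a product.

  Suppose that $d < n-1$, and choose $t \geq 0$ such that $d$ divides
  the degree of $h x_{0}^{t}$.  In any factorization of this monomial,
  one factor has $\lambda_{n} = 1/m$ and thus has degree greater than
  $d$.  Hence $L^{d}$ fails $(N_{0})$.

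  Now suppose that $c := d - n + 1 \geq 0$.  The hypothesis reads $2c +
  2 \leq p$, so it suffices to prove that $K_{2c+2,2}(X,L^{d}) \neq 0$.
  The elements $x_{0}^{d}, \dotsc, x_{n}^{d}$ are a regular sequence of
  linear forms on $R^{(d)}$, and dividing by them preserves graded
  Betti numbers.  Setting $\overline{R} := R/(x_{0}^{d}, \dotsc,
  x_{n}^{d})$, we obtain
  \[
  K_{2c+2,2}(X,L^{d}) \cong H_{2c+2}\bigl( \overline{R}_{d};
  \overline{R} \bigr)_{2d} \, .
  \]
  The monomials with $\lambda_{i} < d$ for all $i$ form a basis of
  $\overline{R}$, and the other monomials are zero in it.

  Since $c + 1 \leq d - 1$, the monomial $f := h \, x_{0}^{d-1}
  x_{1}^{c+1}$ is a nonzero element of $\overline{R}_{2d}$.  If $f$ is
  a product of two monomials, then one of them has $\lambda_{n} = 0$.
  That factor divides $x_{0}^{d-1} x_{1}^{c+1}$, because
  $\lambda_{i}(h) < 1$ for all $i$.  The monomials of degree $d$
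  dividing $f$ are therefore exactly
  \[
  x_{0}^{d-t} x_{1}^{t} \quad \text{and} \quad h \, x_{0}^{t-1}
  x_{1}^{c+1-t} \qquad \text{for $1 \leq t \leq c+1$.}
  \]
  Let $\omega \in \ext^{2c+2} \overline{R}_{d}$ be their wedge product.
  Each of them has $\lambda_{0} \geq 1 - 1/m \geq 1/m$, whereas
  $\lambda_{0}(f) = d - 1/m$.  So each annihilates $f$ in
  $\overline{R}$, and $\omega \otimes f$ is a cycle.

  Finally, consider the boundary of a monomial basis element of
  $\ext^{2c+3} \overline{R}_{d} \otimes \overline{R}_{d}$.  If $\omega
  \otimes f$ occurs in it, then that element is $\pm \, y \wedge \omega
  \otimes y'$ for monomials with $yy' = f$.  But then $y$ already
  appears in $\omega$, so $y \wedge \omega = 0$.  Thus $\omega \otimes
  f$ occurs in no boundary, and its class is nonzero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:toric}]
  Apply Theorem~\ref{thm:main} with $r = n$ and $g = n-1$.  The third
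  term of the maximum is redundant, because $n \geq 3$ gives
  \[
  \frac{n+p}{2} \leq n - 1 + \frac{p-1}{2} \leq n - 1 + \Bigl\lfloor
  \frac{p}{2} \Bigr\rfloor \, .
  \]
  The first term is also redundant when $p \leq 2n-2$.
  Proposition~\ref{pro:simplex} shows that $d(n,p) \geq n - 1 + \lfloor
  p/2 \rfloor$ for every $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
  Apply Theorem~\ref{thm:main} with $r = g = s$, noting that $(s+p)/2
  \leq s + \lfloor p/2 \rfloor$.  For $p \leq 2s$, the bound equals $s
  + \lfloor p/2 \rfloor$.  When $s \geq 2$,
  Proposition~\ref{pro:simplex} with $n = s+1$ shows that it cannot be
  lowered.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:koszul}]
  For $d \geq n-1$, the toric ring of $dP$ is $R(L^{d})$.  Since $n - 1
  \geq (n+1)/2$, Theorem~\ref{thm:koszul} applies with $r = n$ and $g =
  n-1$.
\end{proof}

For the simplex above, the two bounds locate the first nonlinear syzygy
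of a whole range of dilations.

\begin{example}
  Let $L$ be as in Proposition~\ref{pro:simplex} and let $n - 1 \leq d
  \leq 2n-3$.  Then $L^{d}$ satisfies $(N_{p})$ if and only if $p \leq
  2d - 2n + 3$.  The case $n = 3$, $d = 2$ agrees with the computer
  calculation reported in \S4 of \cite{HSS}.
\end{example}

Proposition~\ref{pro:simplex} accounts for the middle term in
Theorem~\ref{thm:main}.  The last two examples account for the other
terms.

\begin{example}
  \label{exa:plane}
  Let $X$ be a smooth complex plane curve of degree $e \geq 5$ and let
  $B = \mathscr{O}_{X}(1)$, so that $g = 1$ and $r = e-1$.  By the
  nonvanishing theorem in the appendix to \cite{GreenI}, the canonical
  bundle $B^{e-3}$ fails $(N_{e-4})$.  With $d = e-3$ and $p = e-4$, we
  have $d \geq \max\{p, g + \lfloor p/2 \rfloor\}$ and $2d = r+p-1$.
\end{example}

\begin{example}
  \label{exa:three}
  Let $X = \mathbb{P}^{9}$ and $B = \mathscr{O}_{X}(1)$, so that $g =
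  1$ and $r = 0$.  The part of $K_{\bullet}(S_{2};S)$ of torus weight
  $(1, \dotsc, 1)$ is, up to a shift, the augmented chain complex of
  the matching complex on ten points.  By \cite{Bouc}, the second
  integral homology group of this simplicial complex is $\mathbb{Z}/3$.
  In characteristic three we therefore have $K_{3,2}(X,B^{2}) \neq 0$,
  although $d = 2$ and $p = 3$ satisfy $d \geq \max\{g + \lfloor p/2
  \rfloor, (r+p)/2\}$.
\end{example}

\end{document}
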